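\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper,textwidth=425pt,textheight=650pt,marginratio=1:1]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\e}{\mathbf{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}

\title[Laplace Sobolev norms via Lax--Milgram]{Laplace Sobolev norms for Lie group representations via the Lax--Milgram lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gimperlein and Kr\"otz factorized the differentiable vectors of a Banach representation $(\pi,E)$ of a Lie group through powers of $d\pi(R^2+\Delta)$, for $R$ beyond an explicit bound. They deduced a spectral gap and a comparison of Sobolev norms. We prove these results using only the Lax--Milgram lemma on a weighted $L^2$-space and the Sobolev lemma. The argument also halves the contribution of the volume growth to the bound on $R$.
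\end{abstract}

\maketitle

\section{Introduction}

Consider a Banach representation of a connected $n$-dimensional Lie group $G$, that is, a strongly continuous representation $\pi$ on a complex Banach space $(E,p)$. The vectors with an orbit map of class $C^k$ form a Banach representation $E^k$, normed by
\begin{equation}\label{standard}
p_k(v)=\Big(\sum_{|\alpha|\le k}p\big(d\pi(X_1^{\alpha_1}\cdots X_n^{\alpha_n})v\big)^2\Big)^{1/2},
\end{equation}
where $X_1,\dots,X_n$ is a basis of the Lie algebra $\g$. These norms make $E^\infty=\bigcap_kE^k$ a Fr\'echet space. It is often convenient to replace the many operators in \eqref{standard} by the powers of a single one.

Let $\Delta\in\U(\g)$ be the Laplace--Beltrami operator of a left invariant metric. Let $c_G$ and $c_\pi$ be the exponential growth rates of the volume and of $\|\pi(g)\|$. For $R>c_\pi+c_G$ and $2m\ge n+1$, Gimperlein and Kr\"otz \cite[Theorem 3.2]{GK} obtained the factorization
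\begin{equation}\label{intro fact}
v=\int_G\kappa(g)\,\pi(g)\,d\pi\big((R^2+\Delta)^m\big)v\ dg\qquad(v\in E^{2m}).
\end{equation}
The kernel $\kappa$ does not depend on $\pi$, and it is $2m-n-1$ times differentiable, from both sides, in an exponentially weighted $L^1$-space. They drew two conclusions \cite[Corollary 3.3, Proposition 4.1]{GK}. First, $d\pi(R^2+\Delta)$ is invertible on $E^\infty$. Second, the norms ${}^\Delta p_{2k}(v)=p(d\pi((R^2+\Delta)^k)v)$ satisfy
\begin{equation}\label{intro norms}
c_k\cdot{}^\Delta p_{2k}(v)\le p_{2k}(v)\le C_k\cdot{}^\Delta p_{2k+\ell}(v)\qquad(v\in E^\infty),
\end{equation}
with $\ell$ the least even integer $\ge n+1$.

This note gives a short, self-contained proof of all three statements; see Theorem \ref{main}, Corollary \ref{gap} and Proposition \ref{norms}. We only need
$$R>c_\pi+\tfrac12c_G .$$
Moreover, $\kappa$ has $k$ derivatives for every $k<2m-\frac n2$, and any even $\ell>\frac n2$ works in \eqref{intro norms}. One point of the original statement has to be corrected. It asserts integrability of $\kappa$ against $e^{Rd(g)}$, where $d(g)$ is the distance from $\e$, and this fails already for $G=\R$. We obtain the weights $e^{ad(g)}$ for all $a<R-\frac12c_G$. This is enough for \eqref{intro fact} and its consequences, and the factor $\frac12$ is optimal (Remark \ref{sharp}).

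The proof in \cite{GK} rests on the functional calculus of Cheeger, Gromov and Taylor \cite{CGT}, hence on the wave equation, and on kernel estimates for pseudodifferential operators. We work instead in the Hilbert space $L^2(G,e^{-2rd(g)}dg)$, which contains the matrix coefficients of $\pi$ if $r>c_\pi+\frac12c_G$. For $r<R$ the operator $L=R^2+\Delta$ is coercive on this space, and $\kappa$ is the Riesz representative of $f\mapsto(L^{-m}f)(\e)$. All regularity comes from one observation. The conjugates of $L$ by right translations move smoothly in a finite-dimensional space of operators, so their inverses vary smoothly too. We need no spectral theorem, parametrix, heat kernel or elliptic regularity theorem.

The study of $d\pi(\Delta)$ on Banach spaces goes back to Nelson \cite{N} and Langlands \cite{L} and is developed in Robinson's book \cite{R}, by means of heat semigroups and their kernels. For sufficiently large $R$ that theory loses an arbitrarily small amount of regularity \cite{ER}, so we claim no optimality for $\ell$. A local parametrix is used for related purposes in \cite{BK}, and the Lax--Milgram lemma is applied to unitary representations in \cite[Remark 3.4]{GK}.

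Our tools are classical. Energy estimates with exponential weights are due to Combes--Thomas \cite{CT} and Agmon \cite{A}. Sturm \cite{S} combined such estimates with volume growth to study $L^p$-spectra, a subject in which half the growth rate is a familiar threshold \cite{T,CL}. The regularity argument is Nirenberg's translation method \cite{Ni}, phrased in terms of operators that are smooth under a group action, as in \cite[Chapter 5]{ABG}. Our contribution is to combine these ideas into a direct proof of \eqref{intro fact}. We do not treat the norms of non-integral or negative order in \cite{GK}, nor the pseudodifferential description of $\kappa$ used there.

\section{Weighted analysis on Lie groups}\label{analysis}

Fix a left invariant Riemannian metric on $G$, with volume $dg$ and distance $d(g)$ from $\e$ to $g$. The metric is complete, so closed balls are compact. We have $|\nabla d|\le1$ almost everywhere and
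\begin{equation}\label{triangle}
|d(xgy)-d(g)|\le d(x)+d(y)\qquad(x,g,y\in G).
\end{equation}
Put
$$c_G=\inf\Big\{c>0\ \Big|\ \int_Ge^{-cd(g)}\,dg<\infty\Big\}.$$
This number is finite, as in \cite{Ga}. Indeed, let $K$ be the closed unit ball and choose a finite set $F$ with $K^2\subset FK$. Subdividing geodesics gives $\{d\le j\}\subset K^j\subset F^{j-1}K$, so the volume of balls grows at most exponentially.

Write $\rho(y)f(g)=f(gy)$, and let $\mu$ be the smooth character of $G$ with $\int\rho(y)f\,dg=\mu(y)\int f\,dg$. We regard $\U(\g)$ as the algebra of left invariant differential operators and write $\U_k$ for the operators of order at most $k$. Then
\begin{equation}\label{conj}
\rho(y)D\rho(y)^{-1}=\Ad(y)D\qquad(D\in\U(\g),\ y\in G).
\end{equation}
Take the basis $X_1,\dots,X_n$ orthonormal, so that $\nabla u=(X_1u,\dots,X_nu)$. The formal adjoint $X_j^*$ with respect to $dg$ differs from $-X_j$ by a constant. Hence the Laplace--Beltrami operator $\Delta=\sum_jX_j^*X_j$ lies in $\U_2$.

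We recall how differentiable vectors look in spaces of distributions. Let $V$ be a Banach space, continuously embedded in $\mathcal D'(G)$, on which $\rho$ is a Banach representation. Then
\begin{equation}\label{Ck}
V^k=\{u\in V\mid Du\in V\text{ for all }D\in\U_k\}.
\end{equation}
The inclusion $\subset$ is clear. For the converse, note that every distribution $u$ satisfies $\rho(\exp tX)u-u=\int_0^t\rho(\exp sX)Xu\,ds$ for $X\in\g$. If $u,Xu\in V$, the orbit map of $u$ therefore has the continuous derivative $y\mapsto\rho(y)Xu$ along $X$. This gives the case $k=1$, and induction gives the rest.

Now fix $0<r<R$ and put
$$L=R^2+\Delta,\qquad\omega=e^{-2rd},\qquad H=L^2(G,\omega\,dg),$$
with norm $\|\cdot\|$. By \eqref{triangle} and the density of $C_c(G)$, left and right translations are Banach representations on $H$. For $k\ge0$ let $H^k$ be the space of $C^k$-vectors for $\rho$. In particular, $H^1$ is a Hilbert space with squared norm $\|u\|^2+\|\nabla u\|^2$. We also need
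$$H^{-1}=\Big\{f_0+\sum_{j=1}^nX_jf_j\ \Big|\ f_0,\dots,f_n\in H\Big\}\subset\mathcal D'(G),$$
with the quotient norm. By \eqref{conj} it is a quotient of the representation $H\oplus(\g\otimes H)$, hence a Banach representation under $\rho$. Every $D\in\U_l$ maps $H^{k+l}$ boundedly to $H^k$, for all $k\ge-1$.

\begin{lem}\label{coercive}
The operator $L:H^1\to H^{-1}$ is an isomorphism.
\end{lem}

\begin{proof}
The weight $\omega$ is locally Lipschitz with $|\nabla\omega|\le2r\omega$. Hence the form
$$B(u,\varphi)=\int_G\big(\nabla u\cdot\nabla(\omega\bar\varphi)+R^2u\,\omega\bar\varphi\big)\,dg$$
is bounded on $H^1$. It is coercive, because
\begin{align*}
\operatorname{Re}B(u,u)&\ge\|\nabla u\|^2-2r\|\nabla u\|\,\|u\|+R^2\|u\|^2\\
&\ge\Big(1-\frac rR\Big)\big(\|\nabla u\|^2+R^2\|u\|^2\big).
\end{align*}
Let $f=f_0+\sum_jX_jf_j\in H^{-1}$. The Lax--Milgram lemma yields $u\in H^1$ with
$$B(u,\varphi)=\int_G\Big(f_0\,\omega\bar\varphi+\sum_jf_j\,X_j^*(\omega\bar\varphi)\Big)\,dg\qquad(\varphi\in H^1),$$
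since the right side is bounded in $\varphi$. Taking $\varphi=\psi/\omega$ with $\psi\in C_c^\infty(G)$ gives $Lu=f$.

Suppose next that $u\in H^1$ and $Lu=0$. Then $B(u,\psi/\omega)=0$ for all $\psi\in C_c^\infty(G)$. By mollification, $B(u,\varphi)=0$ for every compactly supported $\varphi\in H^1$. The cutoffs $\chi_j=\min(1,\max(0,j-d))$ have compact support, and $\chi_ju\to u$ in $H^1$ by dominated convergence. So $B(u,u)=0$ and $u=0$. Thus $L$ is a bounded bijection.
\end{proof}

\begin{lem}\label{smooth}
Let $k\ge-1$, and suppose that $D\in\U_l$ is an isomorphism $H^{k+l}\to H^k$. Then
$$G\to\Lc(H^k,H^{k+l}),\qquad y\mapsto\rho(y)D^{-1}\rho(y)^{-1},$$
is smooth for the operator norm.
\end{lem}

\begin{proof}
By \eqref{conj} this operator is the inverse of $\Ad(y)D$. The map $y\mapsto\Ad(y)D$ is smooth with values in the finite-dimensional space $\U_l$, hence smooth into $\Lc(H^{k+l},H^k)$. Inversion of bounded operators is smooth.
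\end{proof}

\begin{lem}\label{iso}
For all $k\ge0$, the operator $L:H^{k+2}\to H^k$ is an isomorphism.
\end{lem}

\begin{proof}
Only surjectivity remains to be shown. Let $f\in H^k$ and $u=L^{-1}f\in H^1$. By \eqref{Ck}, $f$ is a $C^{k+1}$-vector of $H^{-1}$. Lemma \ref{smooth} now shows that
$$y\mapsto\rho(y)u=\big[\rho(y)L^{-1}\rho(y)^{-1}\big]\,\rho(y)f$$
is of class $C^{k+1}$ with values in $H^1$. By \eqref{Ck} again, $u\in H^{k+2}$.
\end{proof}

We use the Sobolev lemma in the following form.

\begin{lem}\label{sobolev}
Let $0\le k<l-\frac n2$. The elements of $H^l$ are continuous, the evaluations $\delta_z:u\mapsto u(z)$ are bounded on $H^l$, and $z\mapsto\delta_z$ is a $C^k$-map from $G$ to the dual of $H^l$.
\end{lem}

\begin{proof}
Work in a chart, with a smooth cutoff $\chi$ supported in it. The coordinate vector fields are smooth combinations of the $X_j$. Hence $u\mapsto(1+|\xi|)^l\,\widehat{\chi u}(\xi)$ is bounded from $H^l$ to $L^2(\R^n)$. On an open set where $\chi=1$,
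$$u(z)=(2\pi)^{-n}\int_{\R^n}(1+|\xi|)^l\,\widehat{\chi u}(\xi)\cdot\frac{e^{iz\cdot\xi}}{(1+|\xi|)^l}\ d\xi .$$
Since $2(l-k)>n$, dominated convergence shows that the last factor is a $C^k$-function of $z$ with values in $L^2(\R^n)$.
\end{proof}

For $a\ge0$ put $\Rc_a(G)=L^1(G,e^{ad(g)}dg)$. The group $G\times G$ acts on this space by $\varphi^{x,y}(g)=\varphi(x^{-1}gy)$, and $\Rc_a(G)^k$ denotes the space of $C^k$-vectors. We can now factorize the delta distribution.

\begin{pro}\label{kernel}
Let $R>0$, and let $m\in\N$ satisfy $2m>\frac n2$. There is a function $\kappa_m$ on $G$ with the following properties.
\begin{enumerate}
\item For every $r\in(0,R)$,
\begin{equation}\label{green}
(L^{-m}f)(x)=\int_G\kappa_m(g)f(xg)\,dg\qquad(f\in H,\ x\in G).
\end{equation}
\item $\kappa_m\in\Rc_a(G)^k$ whenever $0\le a<R-\frac12c_G$ and $0\le k<2m-\frac n2$.
\end{enumerate}
\end{pro}

\begin{proof}
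Identify the dual of $H$ with $H'=L^2(G,\omega^{-1}dg)$ through the pairing $\int\varphi f\,dg$. By Lemma \ref{iso}, $L^m:H^{2m}\to H$ is an isomorphism. By Lemma \ref{sobolev} we may therefore define
$$\kappa_m=\delta_\e\circ L^{-m}\in H'.$$
This is \eqref{green} for $x=\e$. The general case follows because left translations preserve $H^{2m}$ and commute with $L$. The spaces $H^{2m}$ increase with $r$ and $L^m$ is injective on each of them. So for $f\in C_c^\infty(G)$ the function $L^{-m}f$ does not depend on $r$, and neither does $\kappa_m$. This proves (1).

Put $T_y=\rho(y)L^{-m}\rho(y)^{-1}$. For $f\in H$, a change of variables and \eqref{green} give
\begin{align*}
\int_G\kappa_m(x^{-1}gy)f(g)\,dg&=\mu(y)\int_G\kappa_m(g)f(xgy^{-1})\,dg\\
&=\mu(y)\,\big(L^{-m}\rho(y)^{-1}f\big)(x)=\mu(y)\,(T_yf)(xy^{-1}).
\end{align*}
In other words,
$$\kappa_m^{x,y}=\mu(y)\ \delta_{xy^{-1}}\circ T_y .$$
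By Lemmas \ref{smooth} and \ref{sobolev}, the right side is a $C^k$-map $G\times G\to H'$. Finally choose $r$ with $a+\frac12c_G<r<R$. Then $e^{(a-r)d}\in L^2(G)$, so $H'$ embeds continuously in $\Rc_a(G)$ by the Cauchy--Schwarz inequality. This proves (2).
\end{proof}

\section{Factorization in Banach representations}

For a Banach representation $(\pi,E)$ put
$$c_\pi=\inf\Big\{c>0\ \Big|\ \sup_{g\in G}e^{-cd(g)}\|\pi(g)\|<\infty\Big\}.$$
This is finite, since $\|\pi(\cdot)\|$ is bounded on $K$ by the uniform boundedness principle and $\{d\le j\}\subset K^j$. For $a>c_\pi$ the formula
$$\Pi(\varphi)v=\int_G\varphi(g)\pi(g)v\,dg$$
defines a bounded linear map $\Pi:\Rc_a(G)\to\Lc(E)$, and $\pi(x)\Pi(\varphi)=\Pi(\varphi^{x,\e})$. If $\varphi\in\Rc_a(G)^k$, then $x\mapsto\pi(x)\Pi(\varphi)$ is thus of class $C^k$ in the operator norm. Consequently $\Pi(\varphi)$ maps $E$ boundedly to $E^k$.

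\begin{thm}\label{main}
Let $R>0$, and let $m\in\N$ satisfy $2m>\frac n2$. There is a function $\kappa_m$, lying in $\Rc_a(G)^k$ for all $0\le a<R-\frac12c_G$ and $0\le k<2m-\frac n2$, with the following property. For every Banach representation $(\pi,E)$ with $R>c_\pi+\frac12c_G$, the operator $\Pi(\kappa_m)$ maps $E$ boundedly to $E^k$ for all these $k$, and
\begin{equation}\label{fact}
v=\Pi(\kappa_m)\,d\pi\big((R^2+\Delta)^m\big)v\qquad(v\in E^{2m}).
\end{equation}
\end{thm}

In particular this covers the range $R>c_\pi+c_G$, $k=2m-n-1\ge0$ of \cite{GK}.

\begin{proof}
Take $\kappa_m$ from Proposition \ref{kernel}, and choose $a,r$ with
$$c_\pi<a,\qquad a+\tfrac12c_G<r<R.$$
Then $\kappa_m\in\Rc_a(G)^k$, so $\Pi(\kappa_m):E\to E^k$ is bounded.

For a continuous functional $\lambda\in E'$, let $M_\lambda v(g)=\lambda(\pi(g)v)$ be the matrix coefficient. Since $\|\pi(g)\|\le Ce^{ad(g)}$ and $e^{(a-r)d}\in L^2(G)$, the map $M_\lambda:E\to H$ is bounded. It intertwines $\pi$ with $\rho$. Hence it maps $E^{2m}$ to $H^{2m}$, and there $M_\lambda\,d\pi(L^m)=L^mM_\lambda$. Applying \eqref{green} to $f=M_\lambda w$ gives
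\begin{equation}\label{intertwine}
M_\lambda\Pi(\kappa_m)w=L^{-m}M_\lambda w\qquad(w\in E).
\end{equation}
For $w=d\pi(L^m)v$ the right side is $M_\lambda v$. Evaluating at $\e$ and varying $\lambda$ proves \eqref{fact}.
\end{proof}

\begin{cor}[Spectral gap]\label{gap}
If $R>c_\pi+\frac12c_G$, then $d\pi(R^2+\Delta)$ is a topological automorphism of $E^\infty$.
\end{cor}

\begin{proof}
Fix $m$ with $2m>\frac n2$. Injectivity follows from \eqref{fact}. Given $w\in E^\infty$, put $v=\Pi(\kappa_m)w$. For every $j\in\N$ we have
$$v=\Pi(\kappa_{m+j})\,d\pi(L^j)w,$$
because by \eqref{intertwine} both sides have the matrix coefficients $L^{-m}M_\lambda w$. Theorem \ref{main} gives $v\in E^{2j}$ for all $j$, so $v$ is smooth. Moreover $M_\lambda\,d\pi(L^m)v=L^mM_\lambda v=M_\lambda w$ for all $\lambda$, so $d\pi(L^m)v=w$. Hence $d\pi(L)$ is surjective. Its inverse is continuous by the open mapping theorem.
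\end{proof}

\begin{rem}[The constants]\label{sharp}
(a) Let $G=\R$, so that $c_G=0$. Any kernel $\kappa$ which satisfies \eqref{fact} for the unitary characters has Fourier transform $(R^2+\xi^2)^{-m}$. If $\kappa$ belonged to $\Rc_R(\R)$, this function would be bounded on the strip $|\operatorname{Im}\xi|<R$, which it is not. So the value $a=R$ stated in \cite[Theorem 3.2]{GK} cannot be attained, and our range $a<R$ is exact here.

(b) Let $G$ be the group of maps $t\mapsto yt+x$ with $y>0$, equipped with the hyperbolic metric $y^{-2}(dx^2+dy^2)$. Then $c_G=1$ and $\Delta=-y^2(\partial_x^2+\partial_y^2)$. The character $\pi=y^{-s}$ has $c_\pi=|\operatorname{Re}s|$ and $d\pi(\Delta)=-s^2-s$. For $s>0$, the operator $d\pi(R^2+\Delta)$ thus vanishes at $R=\sqrt{s^2+s}$, and $R-c_\pi\to\frac12$ as $s\to\infty$. Hence no constant smaller than $\frac12$ can replace $\frac12$ in Corollary \ref{gap}. The same is true for the weight in Theorem \ref{main}. If $\kappa\in\Rc_a(G)$ satisfies \eqref{fact} for imaginary $s$, then $(R^2-s^2-s)^{-m}$ is bounded for $|\operatorname{Re}s|<a$. This forces $a<\sqrt{R^2+1/4}-\frac12=R-\frac12+O(R^{-1})$.
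\end{rem}

\section{Standard and Laplace Sobolev norms}

Let $(\pi,E)$ be a Banach representation and $R>c_\pi+\frac12c_G$. By Corollary \ref{gap},
$${}^\Delta p_{2k}(v)=p\big(d\pi((R^2+\Delta)^k)v\big)\qquad(k\in\N_0)$$
is a norm on $E^\infty$. These norms define the Fr\'echet topology, with a fixed shift in the index.

\begin{pro}\label{norms}
Let $\ell>\frac n2$ be an even integer. For each $k\in\N_0$ there are constants $c_k,C_k>0$ with
$$c_k\cdot{}^\Delta p_{2k}(v)\le p_{2k}(v)\le C_k\cdot{}^\Delta p_{2k+\ell}(v)\qquad(v\in E^\infty).$$
\end{pro}

\begin{proof}
The left inequality holds because $L^k\in\U_{2k}$. For the right one put $2m=2k+\ell$. Then $2k<2m-\frac n2$, so $\Pi(\kappa_m):E\to E^{2k}$ is bounded by Theorem \ref{main}. Now \eqref{fact} gives
\[
p_{2k}(v)=p_{2k}\big(\Pi(\kappa_m)\,d\pi(L^m)v\big)\le C_k\cdot p\big(d\pi(L^m)v\big).\qedhere
\]
\end{proof}

\end{document}
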